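\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^{n}}
\newcommand{\G}{\mathbb{G}}

\begin{document}

\title[Hardy-Sobolev-Maz'ya inequalities on the Heisenberg group]{Higher order Hardy-Sobolev-Maz'ya inequalities on half spaces of the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant in the Hardy-Rellich inequality for the CR invariant operator of order $2k$, and for the $k$-th power of the sub-Laplacian, on every half space of the Heisenberg group $\mathbb{H}^{n}$ when $2\leq k\leq n-1$. We show that the critical Sobolev norm can be added without lowering this constant. The main step compares the CR invariant operator with a power of the horizontal normal derivative by means of a factorization on the hyperbolic plane. We also prove Hardy-Sobolev-Maz'ya inequalities on arbitrary open subsets of Carnot groups. In particular, the sharp $L^{p}$ Hardy inequality on convex domains of $\mathbb{H}^{n}$ has a Sobolev remainder for all $1<p<2n+2$, with a constant independent of the domain.
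\end{abstract}

\maketitle

\section{Introduction}

Let $k\geq1$ and $m>2k$ be integers. On the half space $\R^{m}_{+}=\{x_{1}>0\}$ one has, for $u\in C^{\infty}_{0}(\R^{m}_{+})$, the Hardy-Sobolev-Maz'ya inequality
\begin{equation}\label{1.1}
\int_{\R^{m}_{+}}u(-\Delta)^{k}u\,dx-c_{k}\int_{\R^{m}_{+}}\frac{u^{2}}{x_{1}^{2k}}dx\geq C\|u\|^{2}_{\frac{2m}{m-2k}},\qquad c_{k}=\prod_{j=1}^{k}\Big(j-\frac12\Big)^{2}.
\end{equation}
It is due to Maz'ya \cite{maz} for $k=1$ and to Lu and Yang \cite{ly1} for $k\geq2$. Owen \cite{ow} had earlier proved that $c_{k}$ is the best Hardy constant on convex domains. For $k=1$, Frank and Loss \cite{fl} extended (\ref{1.1}) to arbitrary domains and to $L^{p}$ with $p\geq2$. For $1<p<2$ and singularities on a subspace, see \cite{bks}.

\medskip

Let $\Hn=\{(z,t):z=x+iy\in\mathbb{C}^{n},\ t\in\R\}$ be the Heisenberg group, with homogeneous dimension $Q=2n+2$ and left invariant vector fields
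\[
X_{j}=\partial_{x_{j}}+2y_{j}T,\qquad Y_{j}=\partial_{y_{j}}-2x_{j}T,\qquad T=\partial_{t}.
\]
We write $\nabla_{H}=(X_{1},\dots,X_{n},Y_{1},\dots,Y_{n})$ and $L=-\sum_{j}(X_{j}^{2}+Y_{j}^{2})$. A half space is a set $\{\ell>0\}$, where $\ell$ is a nonconstant affine function. It is called vertical if $T\ell=0$. Luan and Yang \cite{luy} proved the sharp inequality
\begin{equation}\label{1.2}
\int_{t>0}|\nabla_{H}u|^{2}dzdt\geq\int_{t>0}\frac{|z|^{2}}{t^{2}}u^{2}dzdt,\qquad u\in C_{0}^{\infty}(\{t>0\}).
\end{equation}
Larson \cite{la} extended it to convex domains. Ruzhansky, Sabitbek and Suragan \cite{rss} obtained on half spaces the $L^{p}$ version conjectured by Larson, and a Sobolev remainder for $2\leq p<Q$. Other distances are treated in \cite{bct}.

These results are of first order. As far as we know, the problem of finding the analogue of (\ref{1.1}) on $\Hn$ has been open for every $k\geq2$, even without the Sobolev term. Owen's method averages a one-dimensional inequality over lines, and it does not give the answer here. For $k=2$, the average over horizontal lines produces the operator $L^{2}-16nT^{2}$, which exceeds $L^{2}$ by a term of the same homogeneity.

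We shall prove the inequality for operators which are smaller than $L^{k}$, namely the CR invariant powers of the sub-Laplacian (see \cite{gg})
\begin{equation}\label{1.3}
P_{k}=\prod_{j=1}^{k}\big(L+4i(k+1-2j)T\big),\qquad P_{0}=1.
\end{equation}
They have real coefficients, and $0\leq P_{k}\leq L^{k}$ for $k\leq n$. Throughout the paper $u$ is real valued.

\begin{theorem}\label{th1}
Let $k=1$ or $2\leq k\leq n-1$. There is a constant $C=C(n,k)>0$ such that, for every half space $\Omega=\{\ell>0\}$ of $\Hn$ and every $u\in C_{0}^{\infty}(\Omega)$,
\begin{equation}\label{1.4}
\int_{\Omega}uP_{k}u\,dzdt-c_{k}\int_{\Omega}\frac{|\nabla_{H}\ell|^{2k}}{\ell^{2k}}u^{2}dzdt\geq C\left(\int_{\Omega}|u|^{\frac{2Q}{Q-2k}}dzdt\right)^{\frac{Q-2k}{Q}}.
\end{equation}
On no half space can $c_{k}$ be increased, even if $C$ is replaced by $0$. Both assertions remain true with $L^{k}$ in place of $P_{k}$.
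\end{theorem}

For example, $k=2$ and $n\geq3$ give the sharp Rellich inequality
\[
\int_{t>0}\big(|Lu|^{2}-16|Tu|^{2}\big)dzdt\geq9\int_{t>0}\frac{|z|^{4}}{t^{4}}u^{2}dzdt+C\|u\|^{2}_{\frac{2Q}{Q-4}}.
\]
Unlike in the Euclidean case, the Hardy inequality itself requires a restriction on the order: for $P_{n+1}$ it fails with every positive constant (Remark \ref{rem}). One order with $2k<Q$ is not covered by our proof, namely $k=n\geq2$, and we do not know whether (\ref{1.4}) holds in that case.

\medskip

Theorem \ref{th1} rests on two results. The first concerns the unit horizontal normal of the planes $t=\mathrm{const}$,
\[
N=\frac{1}{|z|}\sum_{j=1}^{n}(y_{j}X_{j}-x_{j}Y_{j}),\qquad z\neq0.
\]

\begin{theorem}\label{th2}
Let $2\leq k\leq n-1$. There is a constant $C=C(k)>0$ such that, for all $u\in C_{0}^{\infty}(\Hn)$,
\begin{equation}\label{1.5}
\int_{\Hn}uP_{k}u\,dzdt-\int_{\Hn}|N^{k}u|^{2}dzdt\geq C\int_{\Hn}(Tu)P_{k-2}(Tu)\,dzdt.
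\end{equation}
\end{theorem}

The second holds on every Carnot group $\G$. Let $Q$ be its homogeneous dimension and $S$ the unit sphere of its first layer. For $\omega\in S$ let $X_{\omega}$ be the corresponding left invariant field, and for an open set $\Omega\subset\G$ put
\[
d_{\omega}(x)=\inf\{|s|:x\exp(s\omega)\notin\Omega\}\in(0,\infty],\qquad x\in\Omega.
\]
Given $k$ and $p$, we normalize the rotation invariant measure on $S$ by $\int_{S}|\omega\cdot e|^{kp}d\omega=1$, $e\in S$, and we set $c_{k,p}=\prod_{j=1}^{k}(j-1/p)^{p}$. Thus $c_{k,2}=c_{k}$.

\begin{theorem}\label{th3}
Let $k\geq1$, $1<p<Q/k$ and $q=\frac{Qp}{Q-kp}$. There is a constant $C=C(\G,k,p)>0$ such that, for every open set $\Omega\subset\G$ and every $u\in C_{0}^{\infty}(\Omega)$,
\begin{equation}\label{1.6}
\int_{\Omega}\int_{S}\left(|X_{\omega}^{k}u|^{p}-c_{k,p}\frac{|u|^{p}}{d_{\omega}^{kp}}\right)d\omega dx\geq C\left(\int_{\Omega}|u|^{q}dx\right)^{\frac pq}.
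\end{equation}
\end{theorem}

Averaged directional distances go back to Davies (see \cite{da,ti}), and they were used for first order sub-Riemannian Hardy inequalities in \cite{prs}. For $\G=\R^{m}$, $k=1$ and $p\geq2$, inequality (\ref{1.6}) is the theorem of Frank and Loss. As in \cite{fl}, we start from an estimate on lines. We then combine the lines through the inverse of a hypoelliptic operator, so that no inequality of Loomis-Whitney type is needed.

In the first order case we obtain a Sobolev remainder in Larson's inequality.

\begin{corollary}\label{cor}
Let $\G$ have step two, identify it with its Lie algebra, and let $1<p<Q$. There is a constant $C=C(\G,p)>0$ such that, for every convex open set $\Omega\neq\G$ and every $u\in C_{0}^{\infty}(\Omega)$,
\[
\int_{\Omega}|\nabla_{H}u|^{p}dx-\Big(\frac{p-1}{p}\Big)^{p}\int_{\Omega}\frac{|\nabla_{H}\delta|^{p}}{\delta^{p}}|u|^{p}dx\geq C\|u\|^{p}_{\frac{Qp}{Q-p}},
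\]
where $\delta$ is the Euclidean distance to $\partial\Omega$.
\end{corollary}

Section 2 contains the background on Carnot groups and the separation of variables on $\Hn$. In Section 3 we prove a decomposition lemma on the line, which leads to Theorem \ref{th3} and Corollary \ref{cor} in Section 4. Section 5 is devoted to the factorization on the hyperbolic plane. Theorems \ref{th2} and \ref{th1} are proved in Sections 6 and 7.

\section{Notations and preliminaries}

We write $(a)_{j}=a(a+1)\cdots(a+j-1)$ and $[a]_{j}=a(a-1)\cdots(a-j+1)$, both equal to $1$ for $j=0$. General references for this section are \cite{fr,th}.

\subsection{Carnot groups}
A Carnot group $\G$ is a simply connected nilpotent Lie group whose Lie algebra has a grading $V_{1}\oplus\cdots\oplus V_{s}$ generated by $V_{1}$. We fix a scalar product on $V_{1}$ and a Haar measure. For $\omega\in S$ let $H_{\omega}$ be the subgroup with Lie algebra $\omega^{\perp}\oplus V_{2}\oplus\cdots\oplus V_{s}$. The map
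\begin{equation}\label{2.1}
H_{\omega}\times\R\to\G,\qquad(y,s)\mapsto y\exp(s\omega)
\end{equation}
is a diffeomorphism. In these coordinates the Haar measure is $dyds$ and $X_{\omega}=\partial_{s}$.

\subsection{Rockland operators}
A homogeneous left invariant differential operator is a Rockland operator if it is injective on the smooth vectors of every nontrivial irreducible unitary representation $\pi$. The nonnegative operator
\begin{equation}\label{2.2}
\mathcal{R}=(-1)^{k}\int_{S}X_{\omega}^{2k}d\omega
\end{equation}
has this property. Indeed, $\pi(\mathcal{R})v=0$ gives $\pi(X_{\omega})^{k}v=0$ for all $\omega$. By skew symmetry $\pi(X_{\omega})v=0$, so $v$ is an invariant vector and hence zero.

We use two facts about a positive Rockland operator of degree $2k$; see \cite[Sections 4.2 and 4.4]{fr}. First, if $D$ is a homogeneous left invariant differential operator of degree $j\leq2k$, and if $1<a\leq b<\infty$ satisfy $\frac1a-\frac1b=\frac{2k-j}{Q}$, then
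\begin{equation}\label{2.3}
\|D\Phi\|_{b}\leq C\|\mathcal{R}\Phi\|_{a}
\end{equation}
for all $\Phi$ in the Schwartz space $\mathcal{S}(\G)$. Second, $e^{-t\mathcal{R}}$ is convolution with an $L^{1}$ normalized dilate, by the factor $t^{1/2k}$, of a fixed Schwartz function. For $\varphi\in\mathcal{S}(\G)$ it follows that
\[
\mathcal{R}\int_{1/R}^{R}e^{-t\mathcal{R}}\varphi\,dt=e^{-\mathcal{R}/R}\varphi-e^{-R\mathcal{R}}\varphi\to\varphi\qquad(R\to\infty)
\]
in $L^{a}$. Thus $\mathcal{R}\mathcal{S}(\G)$ is dense in $L^{a}(\G)$ for $1<a<\infty$.

\subsection{The Heisenberg group}
With $\Theta=\sum_{j}(x_{j}\partial_{y_{j}}-y_{j}\partial_{x_{j}})$ we have
\begin{equation}\label{2.4}
L=-\Delta_{z}-4|z|^{2}T^{2}+4\Theta T,\qquad N=|z|^{-1}(2|z|^{2}T-\Theta).
\end{equation}
At the frequency $\lambda\neq0$ in $t$, the spectrum of $L$ consists of the numbers $4|\lambda|(2m+n)$, $m=0,1,\dots$. Hence, in the sense of the joint spectral calculus,
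\begin{equation}\label{2.5}
4n|T|\leq L,\qquad n^{-j}L^{j}\leq P_{j}\leq L^{j}\quad(0\leq j\leq n).
\end{equation}
For the last inequality one pairs the factors of (\ref{1.3}) with opposite coefficients of $T$. We also recall that every left invariant differential operator on $\Hn$ which commutes with $U(n)$ is a polynomial in $L$ and $T$.

\subsection{Separation of variables}
Choose an orthonormal basis $\{Y\}$ of $L^{2}(\mathbb{S}^{2n-1})$ consisting of harmonic polynomials, each homogeneous of some degree $a$ in $z$ and $b$ in $\bar z$. Then $\Theta Y=i(a-b)Y$. For $u\in C_{0}^{\infty}(\Hn)$ write
\[
\int_{\R}u(z,t)e^{-i\lambda t}dt=\sum_{Y}Y(z)U_{Y,\lambda}(r),\qquad r=|z|^{2}.
\]
The functions $U_{Y,\lambda}$ belong to the space $\mathcal{C}$ of complex functions which are smooth on $[0,\infty)$ and vanish for large $r$. With $M=n+a+b$,
\begin{equation}\label{2.6}
\int_{\Hn}u^{2}dzdt=\frac{1}{4\pi}\int_{\R}\sum_{Y}\int_{0}^{\infty}|U_{Y,\lambda}|^{2}r^{M-1}drd\lambda.
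\end{equation}
Put $\kappa=|a-b|/2$ and choose $\tau=\pm\lambda$ so that $2\kappa\tau=-(a-b)\lambda$. Let
\[
\mathcal{L}_{c}=-r\partial_{r}^{2}-M\partial_{r}+\tau^{2}r+c\tau,\qquad\psi(r)=\tau+\frac{\kappa}{r}.
\]
By (\ref{2.4}), $L$ acts on $U_{Y,\lambda}$ as $4\mathcal{L}_{2\kappa}$, and $N$ acts as multiplication by $\pm2i\sqrt{r}\,\psi$. Since the numbers $k+1-2j$ are symmetric about $0$, the operator $P_{k}$ acts as $4^{k}\mathcal{P}_{k}$, where
\begin{equation}\label{2.7}
\mathcal{P}_{k}=\prod_{j=1}^{k}\mathcal{L}_{2\kappa+k+1-2j}.
\end{equation}

\section{A decomposition on the line}

Let $O\subset\R$ be open and let $d$ be the distance to its complement, with $d=\infty$ if $O=\R$. For real $f\in C_{0}^{\infty}(O)$ set
\[
\mathcal{D}_{O}(f)=\int_{O}\left(|f^{(k)}|^{p}-c_{k,p}\frac{|f|^{p}}{d^{kp}}\right)dx.
\]
This quantity does not control $\|f^{(k)}\|_{p}$. The next lemma shows that it does so after a small part of $f$ is removed.

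\begin{lemma}\label{lem3.1}
Let $k\geq1$, $1<p,q<\infty$ and $\varepsilon>0$. Then $\mathcal{D}_{O}(f)\geq0$, and one can write $f=g+b$ with $g,b\in C_{0}^{\infty}(O)$ and
\[
\|g^{(k)}\|_{p}^{p}\leq C_{\varepsilon}\mathcal{D}_{O}(f),\qquad\|b\|_{q}\leq\varepsilon\|f\|_{q}.
\]
The constant $C_{\varepsilon}$ depends only on $k,p,q$ and $\varepsilon$.
\end{lemma}

\begin{proof}
If $O=\R$, take $g=f$. Otherwise we treat separately each unbounded component of $O$ and each half of a bounded component. The function $b$ will vanish near the midpoints, so the pieces fit together smoothly. After an affine change of variable, the piece is $0<x<e^{s_{0}}$ with $s_{0}\in\{0,\infty\}$, and $d(x)=x$.

Put $\beta_{j}=j-1/p$, $x=e^{s}$ and
\[
y_{j}(s)=\beta_{1}\cdots\beta_{j}\,x^{-\beta_{j}}f^{(k-j)}(x),\qquad0\leq j\leq k.
\]
Then $y_{j}'=\beta_{j}(y_{j-1}-y_{j})$ for $j\geq1$. Let
\[
R(\xi,\zeta)=|\xi|^{p}-|\zeta|^{p}-p|\zeta|^{p-2}\zeta(\xi-\zeta)\geq0,\qquad\rho=\sum_{j=1}^{k}R(y_{j-1},y_{j}).
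\]
Since $|y_{j-1}|^{p}-|y_{j}|^{p}=R(y_{j-1},y_{j})+\beta_{j}^{-1}(|y_{j}|^{p})'$, the contribution of our piece to $\mathcal{D}_{O}(f)$ is
\begin{equation}\label{3.1}
\mathcal{D}=\int_{-\infty}^{s_{0}}(|y_{0}|^{p}-|y_{k}|^{p})ds=\int_{-\infty}^{s_{0}}\rho\,ds+\Gamma\geq0,\qquad\Gamma=\sum_{j=1}^{k}\frac{|y_{j}(s_{0})|^{p}}{\beta_{j}}.
\end{equation}
Here $\Gamma=0$ if $s_{0}=\infty$. By homogeneity and strict convexity, for each $\eta>0$ there is $C(\eta)$ with
\begin{equation}\label{3.2}
|\xi-\zeta|^{p}\leq\eta|\zeta|^{p}+C(\eta)R(\xi,\zeta).
\end{equation}

Let $\sigma=1+q\beta_{k}$ and fix a positive integer $\Lambda$ with $2^{q+1}e^{-\sigma\Lambda}\leq\varepsilon^{q}$. For integers $m\leq s_{0}$ define
\[
I_{m}=(m-1,m+1)\cap(-\infty,s_{0}),\qquad J_{m}=(m-1,m+\Lambda+1)\cap(-\infty,s_{0}),
\]
\[
H_{m}=\max_{1\leq j\leq k}\sup_{J_{m}}|y_{j}|,\qquad\mathcal{D}_{m}=\int_{J_{m}}\rho\,ds+\Gamma\,\mathbf{1}_{\{m+\Lambda+1\geq s_{0}\}}.
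\]
Then $\sum_{m}\mathcal{D}_{m}\leq(\Lambda+2)\mathcal{D}$. We call $m$ good if $\mathcal{D}_{m}\geq\gamma H_{m}^{p}$, and bad otherwise. The number $\gamma>0$ is chosen next.

Let $m$ be bad and let $\theta=1/(4k(k+1))$. Apply H\"older's inequality and (\ref{3.2}), taking first $\eta$ and then $\gamma$ small in terms of $k,p,\Lambda$. This gives
\[
\int_{J_{m}}|y_{j-1}-y_{j}|ds\leq\theta H_{m},\qquad1\leq j\leq k.
\]
Hence each of $y_{1},\dots,y_{k}$ has oscillation at most $k\theta H_{m}$ on $J_{m}$. As $|J_{m}|\geq1$, we also get $|y_{j-1}-y_{j}|\leq(2k+1)\theta H_{m}$ on $J_{m}$ for $2\leq j\leq k$. Therefore
\begin{equation}\label{3.3}
H_{m}/2\leq|y_{k}|\leq H_{m}\quad\text{on }J_{m}.
\end{equation}
We require in addition $\gamma<2^{-p}/k$. Then $m+\Lambda+1<s_{0}$, because otherwise $\mathcal{D}_{m}\geq\Gamma\geq2^{-p}H_{m}^{p}/k$. The measure $|f|^{q}dx$ is a constant multiple of $e^{\sigma s}|y_{k}|^{q}ds$, so (\ref{3.3}) yields
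\begin{equation}\label{3.4}
\int_{\log x\in I_{m}}|f|^{q}dx\leq2^{q}e^{-\sigma\Lambda}\int_{\log x\in I_{m+\Lambda}}|f|^{q}dx\qquad(m\text{ bad}).
\end{equation}

Take $0\leq\chi\in C_{0}^{\infty}(-1,1)$ whose integer translates sum to $1$, and put $\chi_{m}(x)=\chi(\log x-m)$. Define
\[
g=\sum_{m\text{ good}}\chi_{m}f,\qquad b=\sum_{m\text{ bad}}\chi_{m}f.
\]
If $s_{0}=0$, then $b$ vanishes near $x=1$. By (\ref{3.4}) and the choice of $\Lambda$ we have $\int|b|^{q}\leq\varepsilon^{q}\int|f|^{q}$. For good $m$, the Leibniz rule and the bound $|y_{0}|^{p}\leq C(|y_{1}|^{p}+\rho)$ give
\[
\int_{0}^{e^{s_{0}}}|(\chi_{m}f)^{(k)}|^{p}dx\leq C\sum_{j=0}^{k}\int_{I_{m}}|y_{j}|^{p}ds\leq C(H_{m}^{p}+\mathcal{D}_{m})\leq C(1+\gamma^{-1})\mathcal{D}_{m}.
\]
At most two of the intervals $I_{m}$ contain a given point. Summing over $m$, we obtain the bound for $g$.
\end{proof}

\section{Proofs of Theorem \ref{th3} and Corollary \ref{cor}}

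\textbf{Proof of Theorem \ref{th3}.}
Let $f=g+b$ be as in Lemma \ref{lem3.1} and let $\phi\in\mathcal{S}(\R)$. Integrating by parts $k$ times in the term containing $g$, we find
\begin{equation}\label{4.1}
\left|\int_{\R}f\phi^{(2k)}\right|\leq\big(C_{\varepsilon}\mathcal{D}_{O}(f)\big)^{1/p}\|\phi^{(k)}\|_{p'}+\varepsilon\|f\|_{q}\|\phi^{(2k)}\|_{q'}.
\end{equation}
Now let $\Phi\in\mathcal{S}(\G)$ and $\omega\in S$. We apply (\ref{4.1}) to the restrictions of $u$ and $\Phi$ to each line in (\ref{2.1}), with $O=\{s:y\exp(s\omega)\in\Omega\}$. On such a line $d=d_{\omega}$. H\"older's inequality on $H_{\omega}$ gives
\[
\left|\int_{\G}uX_{\omega}^{2k}\Phi\,dx\right|\leq(C_{\varepsilon}\mathcal{D}_{\omega})^{1/p}\|X_{\omega}^{k}\Phi\|_{p'}+\varepsilon\|u\|_{q}\|X_{\omega}^{2k}\Phi\|_{q'},
\]
where
\[
\mathcal{D}_{\omega}=\int_{\Omega}\big(|X_{\omega}^{k}u|^{p}-c_{k,p}|u|^{p}d_{\omega}^{-kp}\big)dx\geq0.
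\]
Since $\frac1{q'}-\frac1{p'}=\frac kQ$, both norms of derivatives of $\Phi$ are at most $C\|\mathcal{R}\Phi\|_{q'}$ by (\ref{2.3}). The constant is uniform in $\omega$, because $X_{\omega}^{k}$ and $X_{\omega}^{2k}$ range over bounded subsets of finite dimensional spaces. After integration in $\omega$ we arrive at
\[
\left|\int_{\G}u\,\mathcal{R}\Phi\,dx\right|\leq C_{0}\left[\Big(C_{\varepsilon}\int_{S}\mathcal{D}_{\omega}d\omega\Big)^{1/p}+\varepsilon\|u\|_{q}\right]\|\mathcal{R}\Phi\|_{q'},
\]
with $C_{0}=C_{0}(\G,k,p)$. The functions $\mathcal{R}\Phi$ are dense in $L^{q'}$, so $\|u\|_{q}$ is at most $C_{0}$ times the bracket. The choice $\varepsilon=1/(2C_{0})$ proves (\ref{1.6}).
\qed

\medskip

\textbf{Proof of Corollary \ref{cor}.}
In a group of step two, $s\mapsto x\exp(s\omega)$ is an affine map into the Lie algebra. Let $\ell$ be affine and positive on $\Omega$. Then $\ell(x\exp(s\omega))=\ell(x)+s\,\omega\cdot\nabla_{H}\ell(x)$, and so $d_{\omega}^{-1}\geq|\omega\cdot\nabla_{H}\ell|/\ell$. By the normalization of $d\omega$, for every $k$,
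\begin{equation}\label{4.2}
\int_{S}d_{\omega}^{-kp}d\omega\geq\frac{|\nabla_{H}\ell|^{kp}}{\ell^{kp}}\quad\text{in }\Omega.
\end{equation}
Suppose that $\Omega$ is convex and that $\delta$ is differentiable at $x$. Let $\ell$ be the signed distance to a supporting hyperplane at the boundary point nearest to $x$. Then $\ell\geq\delta$ in $\Omega$, with equality at $x$, so the gradients of $\ell$ and $\delta$ agree at $x$. For $k=1$ we also have $\int_{S}|X_{\omega}u|^{p}d\omega=|\nabla_{H}u|^{p}$. The corollary now follows from (\ref{1.6}) and (\ref{4.2}).
\qed

\section{Factorization on the hyperbolic plane}

In this section $\tau\in\R$ and $\kappa\geq0$ are fixed, and $\|\cdot\|$ is the norm of $L^{2}((0,\infty),dr)$. Set
\[
\mathcal{M}_{\kappa}=r^{2}(-\partial_{r}^{2}+\tau^{2})+2\kappa\tau r-\frac14,\qquad\mathcal{Q}_{k}(A)=\prod_{j=0}^{k-1}\big(\mathcal{M}_{\kappa}+(A+j)^{2}\big).
\]
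Up to the shift by $1/4$, the operator $\mathcal{M}_{\kappa}$ is a Maass Laplacian on the hyperbolic plane $\{t+ir:r>0\}$, after the Fourier transform in $t$. Conjugating a conformally invariant operator to a product of shifted hyperbolic Laplacians is the method of \cite{ly1}. The next lemma is a version of the factorization on the Siegel domain in \cite{ly2}, and we give a direct proof.

\begin{lemma}\label{lem5.1}
If $M=2A+k$, then $\mathcal{P}_{k}=r^{-A-k-1/2}\,\mathcal{Q}_{k}(A)\,r^{A+1/2}$.
\end{lemma}

\begin{proof}
It suffices to compare the two differential operators on the functions $e_{s}=r^{s}e^{-\tau r}$, $s\in\R$. Put $\beta=A+\kappa+1/2$ and $\tilde e_{m}=e_{s+A+1/2+m}$. The factors of $\mathcal{P}_{k}$ are $\mathcal{L}_{2\kappa+1-k+2l}$, $0\leq l\leq k-1$, and
\begin{align*}
\mathcal{L}_{2\kappa+1-k+2l}\,e_{s}&=2\tau(s+\beta+l)e_{s}-s(s+M-1)e_{s-1},\\
(\mathcal{M}_{\kappa}+(A+l)^{2})\tilde e_{m}&=2\tau(s+\beta+m)\tilde e_{m+1}-(s+m-l)(s+m+2A+l)\tilde e_{m}.
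\end{align*}
Let $\alpha_{h,i}(y)=(-1)^{i}\binom hi[s]_{i}[y]_{i}(2\tau)^{h-i}(s+\beta)_{h-i}$. Induction on $h$ gives
\begin{align*}
\prod_{l=0}^{h-1}\mathcal{L}_{2\kappa+1-k+2l}\,e_{s}&=\sum_{i=0}^{h}\alpha_{h,i}(s+M-1)\,e_{s-i},\\
\mathcal{Q}_{h}(A)\tilde e_{0}&=\sum_{i=0}^{h}\alpha_{h,i}(s+2A+h-1)\,\tilde e_{h-i}.
\end{align*}
For the first formula the inductive step is Pascal's rule. For the second it is the identity
\[
\binom hi(y-i)+\binom h{i-1}(y+h+1-i)=\binom{h+1}{i}y,\qquad y=s+2A+h.
\]
When $h=k$ the coefficients in the two sums coincide, and $\tilde e_{k-i}=r^{A+k+1/2}e_{s-i}$.
\end{proof}

For $c\geq0$ let $D_{c}=\partial_{r}+\tau+c/r$, and write $D=D_{\kappa}=\partial_{r}+\psi$. We now express the form of $\mathcal{P}_{k}$ as a sum of squares.

\begin{lemma}\label{lem5.2}
Let $k\geq0$, $\mu\geq0$ and $M=2\mu+2\kappa+k+1$. For $U\in\mathcal{C}$,
\begin{equation}\label{5.1}
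\int_{0}^{\infty}(\mathcal{P}_{k}U)\overline{U}r^{M-1}dr=\sum_{j=0}^{k}b_{k,j}(\mu)\,\|D^{j}(r^{\mu+\kappa+j}U)\|^{2},
\end{equation}
where $b_{k,j}(\mu)=\binom kj(\mu)_{k-j}(\mu+2\kappa+j+1)_{k-j}$.
\end{lemma}

\begin{proof}
Put $A=\mu+\kappa+1/2$ and $f=r^{A+1/2}U$. By Lemma \ref{lem5.1}, the left side of (\ref{5.1}) equals $\int(\mathcal{Q}_{k}(A)f)\bar f\,r^{-2}dr$. We claim that
\begin{equation}\label{5.2}
\mathcal{Q}_{k}(A)=\sum_{j=0}^{k}b_{k,j}(\mu)\,\mathcal{Q}_{j}(\kappa+1/2).
\end{equation}
We have $(A+k)^{2}-(\kappa+1/2+j)^{2}=(\mu+k-j)(\nu+k+j)$, where $\nu=\mu+2\kappa+1$. Hence (\ref{5.2}) follows by induction from the recursion
\[
b_{k+1,j}=b_{k,j-1}+(\mu+k-j)(\nu+k+j)b_{k,j}.
\]
This is trivial for $j=k+1$. For $j\leq k$ it reduces to
\[
\binom k{j-1}(\nu+j-1)+\binom kj(\nu+k+j)=\binom{k+1}j(\nu+k).
\]

Next consider the Maass raising operator $K_{c}=rD_{c}$ (see \cite[Chapter 2]{bu}). Its formal adjoint in $L^{2}(r^{-2}dr)$ is $K_{c}^{*}=-r\partial_{r}+\tau r+c+1$, and
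\[
K_{c}^{*}K_{c}=\mathcal{M}_{c}+(c+1/2)^{2},\qquad K_{c}K_{c}^{*}=\mathcal{M}_{c+1}+(c+1/2)^{2}.
\]
In particular $K_{c}\mathcal{M}_{c}=\mathcal{M}_{c+1}K_{c}$. Therefore $K^{(j)}=K_{\kappa+j-1}\cdots K_{\kappa}$ satisfies
\[
(K^{(j)})^{*}K^{(j)}=\mathcal{Q}_{j}(\kappa+1/2).
\]
Since $Dr-rD=1$, we also have $K^{(j)}=(rD+j-1)\cdots(rD+1)rD=rD^{j}r^{j-1}$. The operators $K_{c}$ and $K_{c}^{*}$ preserve $r^{A+1/2}\mathcal{C}$. On this space the boundary terms at $0$ are $O(r^{2A})$, so we may integrate by parts and obtain
\[
\int_{0}^{\infty}(\mathcal{Q}_{j}(\kappa+1/2)f)\bar f\,\frac{dr}{r^{2}}=\|D^{j}(r^{j-1}f)\|^{2}.
\]
Together with (\ref{5.2}) this proves (\ref{5.1}).
\end{proof}

\begin{lemma}\label{lem5.3}
Let $\gamma\geq0$ and $c\geq0$. For $w\in r^{\gamma+1}\mathcal{C}$,
\begin{equation}\label{5.3}
(1+c)\|w/r\|^{2}\leq4\|D_{c}w\|^{2},\qquad\tau^{2}\|w\|^{2}\leq(1+c)\|D_{c}w\|^{2}.
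\end{equation}
For $k\geq1$ and $v\in r^{\gamma+k}\mathcal{C}$,
\begin{equation}\label{5.4}
\|D^{k}v\|^{2}-\|\psi^{k}v\|^{2}\geq\Big(\kappa+\frac14\Big)\|r^{-1}D^{k-1}v\|^{2}.
\end{equation}
\end{lemma}

\begin{proof}
An integration by parts gives
\[
\|D_{c}w\|^{2}=\|w'\|^{2}+\|(\tau+c/r)w\|^{2}+c\|w/r\|^{2}.
\]
The first inequality in (\ref{5.3}) follows from Hardy's inequality $\|w/r\|\leq2\|w'\|$. The second follows from the Cauchy-Schwarz bound $\tau^{2}\leq(1+c)\big((\tau+c/r)^{2}+c/r^{2}\big)$.

Because $\psi'=-\kappa/r^{2}$, the same computation shows that, for $w\in r^{\gamma+j+1}\mathcal{C}$,
\[
\|\psi^{j}Dw\|^{2}-\|\psi^{j+1}w\|^{2}=\|\psi^{j}w'\|^{2}+(2j+1)\kappa\|\psi^{j}w/r\|^{2}.
\]
The boundary term $\psi^{2j+1}|w|^{2}$ is $O(r)$ and vanishes at $0$. Take $w=D^{k-1-j}v$ and sum over $0\leq j\leq k-1$. The left sides telescope and the right sides are nonnegative. Keeping only $j=0$ on the right and using Hardy's inequality again, we get (\ref{5.4}).
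\end{proof}

\section{Proof of Theorem \ref{th2}}

By Section 2.4 it is enough to treat one component $U=U_{Y,\lambda}$, with a constant that depends only on $k$. We have $M=2\mu+2\kappa+k+1$ with
\[
\mu=\min(a,b)+\frac{n-1-k}{2}.
\]
Since $k\leq n-1$, either $\mu=0$ or $\mu\geq1/2$. Put
\[
v=r^{\mu+\kappa+k}U,\qquad E_{j}=\|D^{j}(r^{j-k}v)\|^{2},\quad0\leq j\leq k.
\]
The contribution of $U$ to $\int|N^{k}u|^{2}$ is $4^{k}\int\psi^{2k}|U|^{2}r^{M+k-1}dr=4^{k}\|\psi^{k}v\|^{2}$. Hence, by Lemma \ref{lem5.2}, its contribution to the left side of (\ref{1.5}) is $4^{k}B$, where
\begin{equation}\label{6.1}
B=\big(E_{k}-\|\psi^{k}v\|^{2}\big)+\sum_{j=0}^{k-1}b_{k,j}(\mu)E_{j}.
\end{equation}
All terms in (\ref{6.1}) are nonnegative, the first one by (\ref{5.4}).

The contribution of $U$ to the integral on the right of (\ref{1.5}) is $4^{k-2}F$. We compute $F$ by Lemma \ref{lem5.2}, with $(k,\mu)$ replaced by $(k-2,\mu+1)$, and then apply the second inequality in (\ref{5.3}):
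\begin{equation}\label{6.2}
\begin{split}
F&=\tau^{2}\sum_{j=0}^{k-2}b_{k-2,j}(\mu+1)\|D^{j}(r^{j+1-k}v)\|^{2}\\
&\leq(1+\kappa)\sum_{j=0}^{k-2}b_{k-2,j}(\mu+1)E_{j+1}.
\end{split}
\end{equation}
We must show that $F\leq C(k)B$.

\medskip

Suppose first that $\mu\geq1/2$. As $\binom k{j+1}\geq\binom{k-2}j$ and $k\geq2$,
\[
b_{k,j+1}(\mu)\geq\mu(\mu+2\kappa+k)\,b_{k-2,j}(\mu+1)\geq(1+\kappa)\,b_{k-2,j}(\mu+1).
\]
Thus $F\leq B$ by (\ref{6.1}) and (\ref{6.2}).

\medskip

Now let $\mu=0$. For every smooth function $h$,
\begin{equation}\label{6.3}
D^{j+1}(rh)=rD^{j+1}h+(j+1)D^{j}h=D_{\kappa+j}(rD^{j}h)=rD_{\kappa+j+1}(D^{j}h).
\end{equation}
With $h=r^{j-k}v$, the third expression in (\ref{6.3}) and the first inequality in (\ref{5.3}) give $(1+\kappa)E_{j}\leq4E_{j+1}$. Moreover $b_{k-2,j}(1)\leq C(k)(1+\kappa)^{k-2-j}$. So (\ref{6.2}) yields
\begin{equation}\label{6.4}
F\leq C(k)(1+\kappa)E_{k-1}.
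\end{equation}
Let $w=D^{k-2}(v/r)\in r^{\kappa+1}\mathcal{C}$. The last expression in (\ref{6.3}) shows that $r^{-1}D^{k-1}v=D_{\kappa+k-1}w$. Using (\ref{5.3}) once more,
\[
E_{k-1}^{1/2}=\|Dw\|\leq\|D_{\kappa+k-1}w\|+(k-1)\|w/r\|\leq(2k-1)\|r^{-1}D^{k-1}v\|.
\]
By (\ref{5.4}) we conclude that $(1+\kappa)E_{k-1}\leq4(2k-1)^{2}B$. In view of (\ref{6.4}), Theorem \ref{th2} is proved.
\qed

\section{Proof of Theorem \ref{th1}}

We first reduce to one half space. The operators $P_{k}$ and $L^{k}$, the length $|\nabla_{H}\cdot|$ and the measure are invariant under left translations and under $(z,t)\mapsto(\bar z,-t)$. These maps carry $\{t>0\}$ onto every nonvertical half space, and they preserve the class of affine functions. If $\{\ell>0\}$ is vertical and $u$ is compactly supported in it, then $\ell+\varepsilon t>0$ on the support of $u$ for small $\varepsilon$, and we may let $\varepsilon\to0$. Consequently, an inequality of the form (\ref{1.4}) on one nonvertical half space implies the same inequality, with the same constants, on all half spaces.

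\medskip

For $k=1$, inequality (\ref{1.4}) is contained in Corollary \ref{cor}. Let $2\leq k\leq n-1$ and $\ell=t$, so that $|\nabla_{H}\ell|=2|z|$. Write
\[
\mathcal{H}=c_{k}\int_{t>0}\Big(\frac{2|z|}{t}\Big)^{2k}u^{2}dzdt,\qquad\mathcal{E}=\int uP_{k}u\,dzdt-\mathcal{H}.
\]
We introduce on $\{t>0,\ z\neq0\}$ the coordinates
\[
(z,t)=\big(e^{-is/|\zeta|}\zeta,\ 2|\zeta|s\big),\qquad\zeta\in\mathbb{C}^{n}\setminus\{0\},\quad s>0.
\]
By (\ref{2.4}) we have $N=\partial_{s}$, and $dzdt=2|\zeta|d\zeta ds$. The inequality $\mathcal{D}_{(0,\infty)}\geq0$ of Lemma \ref{lem3.1}, with $p=2$, therefore gives $\int|N^{k}u|^{2}\geq\mathcal{H}$. From Theorem \ref{th2} and (\ref{2.5}) we obtain
\begin{equation}\label{7.1}
\mathcal{E}\geq C\int(Tu)L^{k-2}(Tu)\,dzdt.
\end{equation}

Now consider the operator $\mathcal{R}$ of (\ref{2.2}), with $d\omega$ normalized for $p=2$. It commutes with $U(n)$ and with $(z,t)\mapsto(\bar z,-t)$, so it is a polynomial in $L$ and $T^{2}$, homogeneous of degree $2k$. On functions of $z$ alone it acts as $(-\Delta_{z})^{k}$, so the coefficient of $L^{k}$ is $1$. The operator $P_{k}$ has the same properties. Hence $\mathcal{R}-P_{k}$ is a linear combination of the operators $T^{2j}L^{k-2j}$ with $1\leq j\leq k/2$. By (\ref{2.5}) and (\ref{7.1}),
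\[
\int u(\mathcal{R}-P_{k})u\,dzdt\leq C\int(Tu)L^{k-2}(Tu)\,dzdt\leq C_{1}\mathcal{E}.
\]
Combining this with Theorem \ref{th3} and (\ref{4.2}), we get
\[
(1+C_{1})\mathcal{E}\geq\int_{t>0}\int_{S}|X_{\omega}^{k}u|^{2}d\omega dzdt-\mathcal{H}\geq C\|u\|^{2}_{\frac{2Q}{Q-2k}}.
\]
This is (\ref{1.4}). The inequality for $L^{k}$ follows from (\ref{2.5}).

\medskip

It remains to see that $c_{k}$ is optimal. By the reduction above, and by rotation and translation invariance, it suffices to consider $\{x_{1}>0\}$. Let $z'=(x_{2},\dots,x_{n},y)$, take nonzero $\varphi\in C_{0}^{\infty}(0,\infty)$ and $\eta\in C_{0}^{\infty}(\R^{2n})$, and put
\[
u_{R}=\varphi(x_{1})\eta_{R},\qquad\eta_{R}=\eta(z'/R,t/R^{2}).
\]
On the support of $u_{R}$ we have $|z|=O(R)$, and every horizontal derivative of $\eta_{R}$ of positive order is $O(1/R)$. Thus both $P_{k}u_{R}$ and $L^{k}u_{R}$ equal $(-1)^{k}\varphi^{(2k)}\eta_{R}+O(1/R)$. As $R\to\infty$, the Hardy quotient of $u_{R}$ tends to
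\[
\int_{0}^{\infty}|\varphi^{(k)}|^{2}dx\Big/\int_{0}^{\infty}x^{-2k}\varphi^{2}dx,
\]
and the infimum of this ratio is $c_{k}$ (see \cite{ow}). This finishes the proof of Theorem \ref{th1}.
\qed

\begin{remark}\label{rem}
For $k=n+1$ there is no Hardy inequality for $P_{k}$ on any half space. To see this, take a nonzero real $\varphi\in C_{0}^{\infty}(0,\infty)$ and set
\[
F(z,t)=\operatorname{Re}\int_{0}^{\infty}\varphi(\lambda)e^{i\lambda t-\lambda|z|^{2}}d\lambda.
\]
This is a nonzero Schwartz function. The factor $L+4inT$ annihilates the integrand, so $P_{n+1}F=0$. Let $\chi\in C_{0}^{\infty}(\{|z|<1\})$ equal $1$ near the origin, and put $u_{R}=\chi(z/R,t/R^{2})F$. Then $\int u_{R}P_{n+1}u_{R}$ decays faster than every power of $R$. On the other hand, the Hardy integral of $u_{R}$ for the half space $\{x_{1}>-2R\}$ is at least $cR^{-2k}$. These half spaces are translates of one another, so the inequality fails on vertical half spaces. By the reduction at the beginning of this section, it fails on the nonvertical ones too.
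\end{remark}

\end{document}
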